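\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\DSBS}{DSBS}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{On the Limiting Slope of the Hypercontractivity Ribbon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit a theorem of Kamath and Anantharam: for random variables $X,Y$ on
finite alphabets, the chordal slope of the hypercontractivity ribbon tends, as
$p\to1$ from either side, to the strong data processing constant $s^*(Y;X)$.
We derive it from two applications of Jensen's inequality. The proof covers
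forward and reverse hypercontractivity at once, needs no compactness argument,
and gives an explicit rate of convergence of the optimal order. We also recover
the bound on the ribbon by maximal correlation and the limiting slopes at
$\pm\infty$.
\end{abstract}

\section{Introduction}

In non-interactive simulation, two agents who cannot communicate hold the two
halves of an i.i.d.\ sample from $P(x,y)$, and try to produce a pair whose law
is close to a target $Q(u,v)$. Witsenhausen \cite{W} showed that maximal
correlation is an obstruction to this task. Kamath and Anantharam \cite{KA}
used the hypercontractivity ribbon as a second obstruction. Their comparison of
the two rests on the following results about the chordal slope $s_p(X;Y)$ of
the ribbon (all terms are defined below).
\begin{itemize}
\item For every $p\ne1$, the slope is at least the squared maximal correlation
  \cite[Thm.~1]{KA}. This has a short perturbative proof.
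\item As $p\to1$, the slope tends to the strong data processing constant
  $s^*(Y;X)$ \cite[Thm.~2]{KA}. This is the deeper result, and it is the one
  whose proof we simplify. By duality it yields the limit at $p=+\infty$, due
  to Ahlswede and G\'acs \cite{AG}, and also the limit at $p=-\infty$.
\end{itemize}

The difficulty in the second result is uniformity. For one fixed test function,
differentiating the hypercontractive inequality at $p=1$ gives an entropy
inequality. To go back, one needs a range of $p$ that works for all test
functions. The proof in \cite{KA} starts from the estimate
$\|Z\|_{1+u}=1+u\Ent(Z)+O(u^2)$, whose error bound does not shrink with
$\Ent(Z)$. It therefore uses compactness away from the constant function, and a
second lemma, based on further expansions and Pinsker's inequality, near that
function. The details are given for $p>1$, and the case $p<1$ is described as
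similar.

Another line of work describes the ribbon by information measures. Nair
\cite{N} did this for $p>1$, and Beigi and Gohari \cite{BG} recover strong data
processing constants from ribbons described in this way; see also \cite{WG}.
Descriptions of the reverse inequalities appear in \cite{K,BN}. On this route
one first proves the description and then extracts the constant from it. More
recently, Salez \cite{S} gave a short direct proof that hypercontractivity
implies entropy contraction. That implication corresponds to the lower bound on
the slope as $p\downarrow1$. Vandenbroucque, Esposito and Gastpar \cite{VEG}
proved the related fact that the contraction coefficient of R\'enyi divergence
is continuous in the order on $[1,\infty]$.

Our approach is to compare $\log\|Z\|_r$ with $(r-1)\Ent(Z)$ up to a
\emph{factor} close to~$1$. Such a comparison is just as accurate for nearly
constant functions as for any others, and the theorem follows from it by two
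chains of inequalities. Comparisons of this kind are known: Sason and Verd\'u
\cite{SV} study bounds between Hellinger or R\'enyi divergence and relative
entropy when the likelihood ratio is bounded. We prove the form that we need in
a few lines. Our contribution is the observation that it replaces the whole
uniformity argument, on both sides of $p=1$. We have not seen this deduction
elsewhere.

Section~\ref{sec:tools} gives the definitions and writes forward and reverse
hypercontractivity as one inequality. Section~\ref{sec:main} proves both
theorems of \cite{KA} in full and derives its three corollaries, keeping the
numbering of \cite{KA}. The duality argument for the limits at $\pm\infty$ is
in the Appendix.

\section{Main Tools: Maximal Correlation and the Ribbon}
\label{sec:tools}

Throughout, $(X,Y)\sim P(x,y)$ takes values in a finite set
$\mathcal X\times\mathcal Y$. Symbols of marginal probability zero are
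discarded, and logarithms are natural. We write
\[
Tg(x):=\E[g(Y)\mid X=x],
\]
and identify $g$ and $Tg$ with the random variables $g(Y)$ and $Tg(X)$.

\subsection{Maximal Correlation}

The \emph{maximal correlation} $\rho_m(X;Y)$ is the supremum of $\E f(X)h(Y)$
over real functions $f,h$ of mean zero and second moment at most $1$.

\subsection{Hypercontractivity}

For a positive random variable $Z$ with finitely many values, let
$\|Z\|_r:=(\E Z^r)^{1/r}$ for $r\ne0$, and $\|Z\|_0:=\exp\E\log Z$. This is a
continuous, non-decreasing function of $r\in\mathbb R$.

\begin{definition}\label{def:ribbon}
The \emph{hypercontractivity ribbon} $\mathcal R(X;Y)$ consists of the pairs
$(p,q)$ such that either
\begin{itemize}
\item $1\le q\le p$ and $\|Tg\|_p\le\|g\|_q$ for all $g>0$; or
\item $p\le q\le1$ and $\|Tg\|_p\ge\|g\|_q$ for all $g>0$.
\end{itemize}
For $p\ne1$, its \emph{chordal slope} is
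\[
s_p(X;Y):=\inf\Big\{\frac{q-1}{p-1}:(p,q)\in\mathcal R(X;Y)\Big\}.
\]
\end{definition}

Allowing $g\ge0$ changes nothing, by continuity. Neither does allowing signed
$g$ in the first case, since $|Tg|\le T|g|$. So this is the ribbon of
\cite{KA}, and its non-trivial boundary is $q_p^*=1+s_p\cdot(p-1)$.

\begin{example}
Let $(U,V)\sim\DSBS(\alpha)$ be a pair of uniform bits that differ with
probability $\alpha\in[0,\frac12]$. Then
\begin{equation}\label{eq:dsbs}
s_p(U;V)=(1-2\alpha)^2=\rho_m^2(U;V)\qquad\text{for all }p\ne1.
\end{equation}
The first equality is due to Bonami \cite{Bon} and Beckner \cite{Bec} for
$p>1$, and to Borell \cite{Bor} for $p<1$. We use \eqref{eq:dsbs} only in
Corollary~\ref{cor:compare}.
\end{example}

\subsection{One inequality for both halves of the ribbon}

For $Z>0$ with $\E Z=1$, put
\[
\Ent_r(Z):=\frac{\log\|Z\|_r}{r-1}\quad(r\ne1),\qquad
\Ent_1(Z):=\Ent(Z):=\E[Z\log Z]\ge0.
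\]
Let $\mathcal G$ be the set of positive functions on $\mathcal Y$ with mean
$1$. For $g\in\mathcal G$, the function $Tg$ is also positive with mean $1$.

\begin{observation}\label{obs}
Let $p\ne1$, $m\in[0,1]$ and $q=1+m(p-1)$. Then $0\le s_p(X;Y)\le1$, and each
of the conditions $(p,q)\in\mathcal R(X;Y)$ and $s_p(X;Y)\le m$ is equivalent
to
\begin{equation}\label{eq:H}
\Ent_p(Tg)\le m\Ent_q(g)\qquad\text{for all }g\in\mathcal G.
\end{equation}
\end{observation}

\begin{proof}
By homogeneity, it suffices to take $g\in\mathcal G$ in
Definition~\ref{def:ribbon}. Taking logarithms and dividing by $p-1$ turns both
cases into \eqref{eq:H}. The right side of \eqref{eq:H} equals
$(p-1)^{-1}\log\|g\|_{1+m(p-1)}$, which is continuous and non-decreasing in
$m$. Also $(p,p)\in\mathcal R(X;Y)$, by the conditional Jensen inequality. So
the values of $m\in[0,1]$ that satisfy \eqref{eq:H} form the interval
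$[s_p(X;Y),1]$.
\end{proof}

\section{Main Results}
\label{sec:main}

\subsection{Maximal correlation as a bound on the ribbon}

\begin{theorem}\label{thm:rho}
If $(p,q)\in\mathcal R(X;Y)$ and $p\ne1$, then
$\rho_m^2(X;Y)\le\frac{q-1}{p-1}$.
\end{theorem}

\begin{remark}
The case $p>1$ is from \cite{AG}, and the general case from \cite{KA}. The
proof below is the usual perturbation of a constant, applied to one function
where \cite{KA} uses two. We claim no novelty for it, and
Theorem~\ref{thm:limit} does not depend on it.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:rho}]
If $W$ has finitely many values and $\E W=0$, then for each real $r$,
\[
\Ent_r(1+\epsilon W)=\tfrac12\epsilon^2\,\E W^2+O(\epsilon^3).
\]
For $r\ne0,1$, this follows from
$\E(1+\epsilon W)^r=1+\frac{r(r-1)}2\epsilon^2\E W^2+O(\epsilon^3)$. For
$r=0$ and $r=1$, expand $-\log z$ and $z\log z$ at $z=1$. Now let
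$m=\frac{q-1}{p-1}$, and let $f,h$ be as in the definition of $\rho_m$. Putting
$g=1+\epsilon h$ in \eqref{eq:H} and letting $\epsilon\to0$ gives
$\E(Th)^2\le m\,\E h^2\le m$. By the Cauchy--Schwarz inequality,
$\E f(X)h(Y)=\E[f\cdot Th]\le\sqrt m$.
\end{proof}

Simulation of $(U,V)$ from $(X,Y)$ requires both
$\mathcal R(X;Y)\subseteq\mathcal R(U;V)$ and $\rho_m(X;Y)\ge\rho_m(U;V)$
\cite{KA}. The next corollary says for which sources the first condition
implies the second. By \eqref{eq:dsbs}, every DSBS is such a source.

\begin{corollary}\label{cor:compare}
For a given pair $(X,Y)$, statements (a) and (b) are equivalent.
\begin{itemize}
\item[(a)] Every $(U,V)$ with $\mathcal R(X;Y)\subseteq\mathcal R(U;V)$
  satisfies $\rho_m(U;V)\le\rho_m(X;Y)$.
\item[(b)] $\rho_m^2(X;Y)=\inf_{p\ne1}s_p(X;Y)$.
\end{itemize}
\end{corollary}

\begin{proof}
Call the infimum $\sigma$. The inclusion in (a) means that
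$s_p(U;V)\le s_p(X;Y)$ for all $p\ne1$. By Theorem~\ref{thm:rho}, it forces
$\rho_m^2(U;V)\le\sigma$. By \eqref{eq:dsbs}, the DSBS with
$(1-2\alpha)^2=\sigma$ satisfies the inclusion and attains this bound. Hence
(a) holds exactly when $\rho_m^2(X;Y)\ge\sigma$. The opposite inequality always
holds, by Theorem~\ref{thm:rho}.
\end{proof}

\subsection{The limiting slopes of the ribbon}

\begin{definition}
For a law $R_Y$ on $\mathcal Y$, let $R_X(x):=\sum_yP(x|y)R_Y(y)$. With $D$
denoting relative entropy, the \emph{strong data processing constant} is
\[
s^*(Y;X):=\sup_{R_Y\ne P_Y}\frac{D(R_X\|P_X)}{D(R_Y\|P_Y)}\in[0,1].
\]
It is taken to be $0$ when $Y$ is constant.
\end{definition}

If $g=R_Y/P_Y$, then $Tg=R_X/P_X$, and the two relative entropies are $\Ent(g)$
and $\Ent(Tg)$. By continuity we may restrict to positive $R_Y$. Thus
$s^*(Y;X)$ is the least $s\ge0$ such that
\begin{equation}\label{eq:S}
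\Ent(Tg)\le s\Ent(g)\qquad\text{for all }g\in\mathcal G.
\end{equation}

\begin{theorem}\label{thm:limit}
We have
\[
\lim_{p\to1}s_p(X;Y)=s^*(Y;X).
\]
More precisely, let $K:=1/\min_yP_Y(y)$ and $C_p:=\max\{p,1/p\}\,K^{|p-1|}$.
For every $p>0$ with $p\ne1$,
\begin{equation}\label{eq:rate}
C_p^{-1}\,s^*(Y;X)\le s_p(X;Y)\le C_p\,s^*(Y;X).
\end{equation}
\end{theorem}

In view of \eqref{eq:H} and \eqref{eq:S}, we only have to compare $\Ent_r$ with
$\Ent$.

\begin{lemma}\label{lem}
Let $0<Z\le K$, $\E Z=1$ and $r>0$. Then $\Ent_r(Z)$ lies between
$r^{-1}\Ent(Z)$ and $K^{r-1}\Ent(Z)$.
\end{lemma}

\begin{proof}
We may assume $r\ne1$. Jensen's inequality for the probability measure with
density $Z$ gives
\begin{equation}\label{eq:J1}
\log\E Z^r=\log\E\big[Z\,e^{(r-1)\log Z}\big]\ge(r-1)\Ent(Z).
\end{equation}
The function $\phi(z):=r(r-1)K^{r-1}z\log z-z^r$ is convex on $(0,K]$, because
\[
\phi''(z)=\frac rz\,(r-1)\big(K^{r-1}-z^{r-1}\big)\ge0
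\]
for either sign of $r-1$. Jensen's inequality gives
$\E\phi(Z)\ge\phi(1)=-1$, and so
\begin{equation}\label{eq:J2}
\log\E Z^r\le\E Z^r-1\le r(r-1)K^{r-1}\Ent(Z).
\end{equation}
Divide \eqref{eq:J1} and \eqref{eq:J2} by $r(r-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Write $s=s^*(Y;X)$ and $s_p=s_p(X;Y)$. Let $a$ be the smaller and $b$ the
larger of $1/p$ and $K^{p-1}$, so that $a\le1\le b$ and $b/a=C_p$. For $r$
between $1$ and $p$, inclusive, both $1/r$ and $K^{r-1}$ lie in $[a,b]$. Every
$g\in\mathcal G$ satisfies $g(y)P_Y(y)\le1$, so $g\le K$ and $Tg\le K$. For
these $r$, and for $Z=g$ or $Z=Tg$, Lemma~\ref{lem} therefore gives
\[
a\Ent(Z)\le\Ent_r(Z)\le b\Ent(Z).
\]

First take $m=s_p$ and $q=1+m(p-1)$. By \eqref{eq:H}, for all $g\in\mathcal G$,
\[
a\Ent(Tg)\le\Ent_p(Tg)\le s_p\Ent_q(g)\le b\,s_p\Ent(g).
\]
Hence $s\le C_ps_p$.

Next take $m=C_ps$. If $m\ge1$, then $s_p\le m$ trivially. Otherwise let
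$q=1+m(p-1)$. By \eqref{eq:S}, for all $g\in\mathcal G$,
\[
\Ent_p(Tg)\le b\Ent(Tg)\le b\,s\Ent(g)\le\frac ba\,s\Ent_q(g)=m\Ent_q(g).
\]
Hence $s_p\le C_ps$, by Observation~\ref{obs}. This proves \eqref{eq:rate}, and
$C_p\to1$ as $p\to1$.
\end{proof}

\begin{remark}
If $Z$ is a likelihood ratio, then $r\Ent_r(Z)$ is the R\'enyi divergence of
order $r$. Inequality \eqref{eq:J1} is the classical comparison of that
divergence with relative entropy, and it is also a step in the proof of
\cite[Lemma~2]{KA}. Inequality \eqref{eq:J2} uses the standard device of
comparing two $f$-divergences through the second derivatives of their
generators, as in \cite{T}. See \cite{SV} for best possible constants in bounds
of this type.
\end{remark}

H\"older duality carries Theorem~\ref{thm:limit} to the two ends of the ribbon.
The details are in the Appendix.

\begin{corollary}\label{cor:infty}
$\displaystyle\lim_{p\to\infty}s_p(X;Y)=\lim_{p\to-\infty}s_p(X;Y)=s^*(X;Y)$.
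\end{corollary}

Theorems~\ref{thm:rho} and~\ref{thm:limit} and Corollary~\ref{cor:infty} give
\[
\rho_m^2(X;Y)\le\inf_{p\ne1}s_p(X;Y)\le\min\{s^*(X;Y),s^*(Y;X)\},
\]
and hence the following criterion.

\begin{corollary}
If $\rho_m^2(X;Y)=\min\{s^*(X;Y),s^*(Y;X)\}$, then statements (a) and (b) of
Corollary~\ref{cor:compare} hold.
\end{corollary}

\begin{example}
The erasure channel shows that the rate $O(|p-1|)$ given by \eqref{eq:rate}
cannot be improved in general, and that some dependence on $K$ is necessary.
Let $Y$ be uniform on $K\ge2$ points. Independently of $Y$, let $X$ equal $Y$
with probability $\lambda\in(0,1)$, and an erasure symbol otherwise. Then
$\Ent(Tg)=\lambda\Ent(g)$ on $\mathcal G$, so $s^*(Y;X)=\lambda$. Take
$p=1+t>1$ and $m=s_p$ in \eqref{eq:H}, and let $g$ tend to $K$ times the
indicator of a point. This gives
\[
\frac{s_p}{1+ts_p}\ge\frac{\log(1-\lambda+\lambda K^t)}{t(1+t)\log K}.
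\]
For fixed $t$, the right side tends to $1/(1+t)$ as $K\to\infty$, so
$s_p\to1$ although $s^*(Y;X)$ stays equal to $\lambda$. For fixed $K$, we
expand at $t=0$, using $s_p=\lambda+O(t)$ from \eqref{eq:rate}, to obtain
\[
s_p\ge\lambda+\lambda(1-\lambda)\big(\tfrac12\log K-1\big)t+O(t^2).
\]
The coefficient of $t$ is positive when $K\ge8$.
\end{example}

\appendix
\subsection{The slope at infinity: Proof of Corollary~\ref{cor:infty}}

As in \cite{KA}, we use the duality between $\mathcal R(X;Y)$ and
$\mathcal R(Y;X)$. For $r\ne0,1$, let $r':=1+\frac1{r-1}$. Fix $m\in(0,1]$, put
$q=1+m(p-1)$, and take $|p|$ large enough that $p,q\notin\{0,1\}$.

For positive $f,g$, H\"older's inequality gives
\[
\E f(X)g(Y)=\E[f\cdot Tg]\le\|f\|_{p'}\|Tg\|_p\qquad(p>1),
\]
and the reverse H\"older inequality gives the opposite bound for $p<1$. In both
cases equality holds at $f=(Tg)^{p-1}$. So $(p,q)\in\mathcal R(X;Y)$ if and
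only if
\[
\E f(X)g(Y)\le\|f\|_{p'}\|g\|_q\qquad\text{for all }f,g>0,
\]
with the inequality reversed when $p<1$. Now $q'$ lies on the same side of $1$
as $p$, and $p'=1+m(q'-1)$. Exchanging the roles of $X$ and $Y$ therefore shows
that the same condition is equivalent to $(q',p')\in\mathcal R(Y;X)$. By
Observation~\ref{obs},
\[
s_p(X;Y)\le m\iff s_{q'}(Y;X)\le m,\qquad\text{where }q'=1+\frac1{m(p-1)}.
\]
As $|p|\to\infty$ we have $q'\to1$, so $s_{q'}(Y;X)\to s^*(X;Y)$ by
Theorem~\ref{thm:limit}. Thus for all large $|p|$ we have $s_p(X;Y)\le m$ if
$m>s^*(X;Y)$, and $s_p(X;Y)>m$ if $m<s^*(X;Y)$. Since $m\in(0,1]$ was arbitrary
and $0\le s_p(X;Y)\le1$, both limits equal $s^*(X;Y)$. \hfill$\square$

\end{document}
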